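\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\M}{\mathfrak M}
\newcommand{\ep}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Sharp power expansions and optimality of private\\ likelihood-ratio tests in frequency tables}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A frequency table of $n$ individuals is released with Laplace noise of scale $1/\ep$ truncated at $m$, and goodness-of-fit is assessed by the likelihood-ratio (LR) test. Dolera and Favaro expanded the logarithm of its type II error for fixed $\ep$ and fixed finite $m$. We obtain an explicit expansion for bounded $\ep_n$ and arbitrary $m_n$, provided that the noise is $o(\sqrt n)$. The remainder is $o(1)$ for fixed $\ep$ and any $m_n\le\infty$, and also under pure differential privacy whenever $\ep_n\sqrt n\to\infty$. The expansion shows a phase transition in the exponent, and it contains a lattice term that is missing from the earlier formula. In the same two regimes we determine, up to a constant factor, the smallest type II error of any $(\ep,\delta)$-differentially private test. Finally, for fixed $\ep$ and every sequence $\delta_n$, we show that the LR test is Bahadur efficient among all private tests, and admissible at the second order, once the noise is truncated on the right ball. With cellwise truncation it need not be efficient.
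\end{abstract}

\section{Introduction}

Differential privacy (DP) protects the individuals counted in a table by requiring that the law of the output barely depend on any one of them \cite{DMNS,DR}. A standard way to achieve this is to add discrete Laplace noise of scale $1/\ep$, truncated at a level $m$, to the counts \cite{ROSS}. This gives $(\ep,\delta)$-DP with $\delta$ exponentially small in $m$, and pure $\ep$-DP for $m=\infty$. The analyst then needs to know how much power the noise takes from a test.

Dolera and Favaro \cite[Theorem 4]{DF} studied this question for the likelihood-ratio (LR) test of $H_0:p=p_0$ in a Multinomial table with $k$ cells and $n$ individuals. For fixed $\ep$ and fixed $m<\infty$, they state that the power $\beta_n$ at an alternative $p_1$ satisfies
\begin{equation}\label{DF}
-\log(1-\beta_n)=nD(p_0\|p_1)+c_1\sqrt n+\frac k4\log n+c_2-\log\M_L(z)+o(1).
\end{equation}
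Here $D$ is the Kullback--Leibler divergence, $z=\nabla_{p_0}D(p_0\|p_1)$, $\M_L$ is the moment generating function of the noise, and $c_1,c_2$ are constants. A fixed $m$ means a fixed $\delta>0$, whereas one usually asks for $\delta\ll1/n$ or $\delta=0$. Formula \eqref{DF} cannot cover all these cases: if $\max_i|z_i|\ge\ep$, as in every numerical example of \cite{DF}, then $\M_L(z)=\infty$ for $m=\infty$. The discussion in \cite{DF} raises three questions. For which scaling of $(\ep,\delta)$ does the loss persist in the limit? Is the truncated Laplace mechanism optimal? Is there a private Bahadur bound, and does the LR test attain it?

\subsection{Our contributions}

Theorem \ref{main} replaces \eqref{DF} by an expansion in which $\ep$ and $m$ may depend on $n$, and $m$ may be infinite. Its terms are governed by the minimizer of a convex problem, which equals $p_0$ only when privacy is weak enough. We deduce that the exponent drops below $D(p_0\|p_1)$ exactly when $m$ is at least of order $n$ and $\ep<\max_i|z_i|$. Under pure DP, the coefficient of $\log n$ also drops, by $1/2$ for each cell at which the privacy constraint binds. For fixed $m$ we recover \eqref{DF} with explicit constants, together with a bounded oscillating term that has to be added in the lattice case.

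Theorem \ref{opt} concerns all private tests. It gives their smallest type II error up to a constant factor, for fixed $\ep$ and arbitrary $\delta_n$, and for $\delta=0$ and $\ep_n\sqrt n\to\infty$. This is a private form of Strassen's third-order expansion. Theorem \ref{eff} shows that the LR test, which does not know the alternative, attains the optimal exponent at every alternative, provided that the noise is truncated on a ball of the norm that defines neighbouring tables. Moreover, no private test improves its second-order term at one alternative without doing worse at another.

\subsection{Related literature}

Without privacy, the exponent of the Multinomial LR test goes back to Hoeffding \cite{Hoe}, and its second-order term is derived in \cite{HRK}. Watanabe \cite{Wat} studied second-order Pareto optimality, which is the notion behind Theorem \ref{eff}(ii). The optimal test of two simple hypotheses was analysed by Strassen \cite{Str}. Lattice factors in large deviations are due to Bahadur and Ranga Rao \cite{BR}; see \cite{Ilt} for sharp asymptotics in $\R^d$. Like \cite{DF}, we use exponential tilting and Laplace's method near a dominating point.

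Under privacy, Awan and Slavkovi\'c \cite{AS} found uniformly most powerful tests for $k=2$. Canonne et al.\ \cite{CKMSU} found the sample complexity of simple hypotheses up to constants, using a clipped log-likelihood ratio in the spirit of Huber \cite{Hub}. The quantity $\min_q\{D(q\|p_1)+\ep\,\mathrm{TV}(q,p_0)\}$ appears for Bernoulli laws in Azize et al.\ \cite{Azi}. Jacobsen et al.\ \cite{Jac} proved that it is the optimal growth rate of pure DP e-values on general sample spaces. The leading term of Theorem \ref{opt} for $\delta=0$ is therefore not new, and neither is the idea of passing through an intermediate law by group privacy. To our knowledge, its lower-order terms, the case $\delta>0$, and the results on goodness-of-fit are new. Our noise laws are lattice versions of the $K$-norm mechanism \cite{HT}, and one proof uses the truncated Laplace law of \cite{Geng}.

\subsection{Organization of the paper}

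Section \ref{s2} fixes the framework. Section \ref{s3} presents the expansion for the LR test, and Section \ref{s4} the optimality results. Section \ref{s5} lists what remains open. Appendices \ref{A} and \ref{B} contain the proofs for Sections \ref{s3} and \ref{s4}.

\section{The curator framework and the Laplace mechanisms}\label{s2}

Let $k\ge2$ and $d=k-1$. We identify a table with its first $d$ counts, so that tables form the set $\cP_n=\{a\in\mathbb N_0^d:\sum_{i\le d}a_i\le n\}$ and $a_k=n-\sum_{i\le d}a_i$. In the same way, probability vectors are points of a simplex $\Delta\subset\R^d$. The table $A$ is Multinomial with parameter $(n,p)$ and mass function $f_p$. We write $\Sigma(p)=\mathrm{diag}(p)-pp^\top$, $\varphi_p$ for the density of $N(0,\Sigma(p))$, and $|\cdot|$ for the Euclidean norm.

\begin{definition}[\cite{DR}]
A mechanism $\mathcal M$ is $(\ep,\delta)$-DP if $\Pr[\mathcal M(a)\in T]\le e^\ep\Pr[\mathcal M(a')\in T]+\delta$ for all events $T$ and all neighbouring tables $a,a'$.
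\end{definition}

We allow two notions of neighbours, each with its norm $\|\cdot\|$ and dual norm $\|\cdot\|_*$.
\begin{itemize}
\item[(N1)] One of the first $d$ counts changes by one, as in \cite{DF}. Then $\|l\|=\sum_i|l_i|$ and $\|\theta\|_*=\max_i|\theta_i|$.
\item[(N2)] One individual moves between any two cells. Then $\|l\|=\frac12(\sum_i|l_i|+|\sum_il_i|)$ and $\|\theta\|_*=\max_{i,j\le k}(\theta_i-\theta_j)$, where $\theta_k=0$.
\end{itemize}
In both cases $\|a-a'\|$ is the length of a shortest chain of neighbours from $a$ to $a'$. Also, $\|\theta\|_*=\theta\cdot v$ for some difference $v$ of neighbouring tables.

Let $\|\cdot\|_\circ$ be a second norm and $m\in[0,\infty]$. The curator releases $B=A+L$, where $L$ is independent of $A$ and
\begin{equation}\label{noise}
\Pr[L=l]=w(l)=Z^{-1}e^{-\ep\|l\|}\mathbf 1\{\|l\|_\circ\le m\},\qquad l\in\Z^d.
\end{equation}
The \emph{cellwise mechanism} of \cite{ROSS,DF} has the norm of (N1), $\|l\|_\circ=\max_i|l_i|$, and $m$ an integer or $\infty$. It is $(\ep,\delta)$-DP with $\delta=e^{-\ep m}/\sum_{|j|\le m}e^{-\ep|j|}$. The \emph{ball mechanism} has $\|\cdot\|_\circ=\|\cdot\|$.

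Throughout, $k$, the norms, and two distinct interior points $p_0,p_1$ of $\Delta$ are fixed, and $\Sigma=\Sigma(p_0)$. The parameters $\ep=\ep_n>0$ and $m=m_n$ are arbitrary sequences such that $\ep$ is bounded and the scale of the noise satisfies
\begin{equation}\label{sigma}
\sigma:=1+\min\{m,1/\ep\}=o(\sqrt n).
\end{equation}
The letters $c,C$ denote positive constants that do not depend on $n$ and may change from line to line. Inequalities involving them hold for large $n$, and $\asymp$ means equality up to such constants.

\section{The power of the LR test under $(\ep,\delta)$-DP}\label{s3}

Let $g_p(b)=\Pr_p[B=b]$, and on the support of $B$ put
\[
\Lambda(b)=2\log\frac{\sup_{p\in\Delta}g_p(b)}{g_{p_0}(b)}.
\]
The LR test rejects when $\Lambda(B)>\lambda$, where $\lambda=\lambda_n$ stays in a compact subset of $(0,\infty)$. Its power at $p_1$ is $\beta_n$. By Lemma \ref{LR}, $\Lambda(B)$ is asymptotically $\chi^2_d$ under $H_0$. Level $\alpha$ thus corresponds to $\lambda\to\lambda_\alpha$, the upper $\alpha$-quantile of $\chi_d^2$, and both exact and asymptotic calibrations are covered.

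\subsection{A uniform private Bahadur--Rao theorem}

A type II error occurs when the true table has proportions near some $q$ and the noise carries it to $np_0$. The cheapest way for this to happen has cost
\begin{equation}\label{rate}
\cE=\min\bigl\{D(q\|p_1)+\ep\|p_0-q\|:\ q\in\Delta,\ \|p_0-q\|_\circ\le m/n\bigr\}.
\end{equation}
From now on $q$ denotes the unique minimizer, and
\[
\theta_j=\log\frac{q_j}{p_{1,j}}-\log\frac{q_k}{p_{1,k}},\qquad l^*=n(p_0-q),\qquad s=\|\theta\|_*.
\]
When $q=p_0$, the vector $\theta=(\theta_1,\dots,\theta_d)$ is the vector $z$ of \eqref{DF}. Let $V=\theta^\top\Sigma\theta$ and $\kappa$ be the variance and the third central moment of $\theta_j$ when $j$ has law $p_0$. Put
\[
x_y=\frac{y-np_0}{\sqrt n}\quad(y\in\R^d),\qquad x^*=-\sqrt{\lambda/V}\,\Sigma\theta,\qquad
c_0=\frac\lambda2+\frac{\lambda\kappa}{6V}+\frac{\log2\pi}2-\frac{k-2}4\log\lambda .
\]

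Two further terms enter. The first is a damped moment generating function of the noise,
\[
\M_n=\frac{G(x^*)}{\varphi_{p_0}(x^*)},\qquad
G(x)=e^{\ep\|l^*\|}\,\E\Bigl[e^{\theta\cdot(L-l^*)}\varphi_q\Bigl(x-\frac{L-l^*}{\sqrt n}\Bigr)\Bigr].
\]
The second compares a lattice sum with an integral over a paraboloid. Let
\[
r(y)=\theta\cdot(y-np_0)+\sqrt{n\lambda V}-\frac{\lambda\kappa}{6V},\qquad
Q(y)=\frac12\sqrt{\frac{nV}\lambda}\Bigl\{x_y^\top\Sigma^{-1}x_y-\frac{(\theta\cdot x_y)^2}V\Bigr\},
\]
\[
I_n=\int_{Q\le r}e^{-r(y)}\,dy=\sqrt{\frac{\det\Sigma}V}\Bigl(2\pi\sqrt{\frac{n\lambda}V}\Bigr)^{(d-1)/2},\qquad
\rho_n(\eta)=\frac1{I_n}\sum_{b\in\Z^d:\,Q(b)\le r(b)+\eta}e^{-r(b)} .
\]
For $k\ge3$ we set $\rho_n=\rho_n(0)$. For $k=2$ a single point on the boundary of the acceptance region matters, and $\rho_n$ stands for $\rho_n(\eta_n)$ with a suitable sequence $\eta_n\to0$.

\begin{theorem}\label{main}
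Under \eqref{sigma},
\begin{equation}\label{exp}
-\log(1-\beta_n)=n\cE-\sqrt{n\lambda V}+\frac k4\log(nV)+c_0-\log\M_n-\log\rho_n+R_n,
\end{equation}
where $R_n=O(1+\sigma^2\sqrt{V/n})$, and $R_n\to0$ if $\sigma^2\sqrt{V/n}\to0$. In particular, $R_n\to0$ in each of the following cases:
\begin{itemize}
\item[(i)] $\sigma=o(n^{1/4})$, which includes fixed $\ep$ with an arbitrary sequence $m_n\in[0,\infty]$;
\item[(ii)] $m=\infty$ and $\ep\sqrt n\to\infty$.
\end{itemize}
\end{theorem}

The remainder is always $o(\sqrt{nV})$. The next proposition evaluates $\rho_n$ and $\M_n$, using the function
\begin{equation}\label{omega}
\omega(t)=\min\bigl\{\sqrt n,\ 1+m,\ 1+|t-\ep|^{-1}\bigr\}.
\end{equation}
We call a vector \emph{lattice} if its coordinates all lie in $h\Z$ for some $h>0$.

\begin{proposition}\label{terms}
\begin{itemize}
\item[(i)] $\rho_n\asymp1$. If $\theta$ converges to $0$ or to a non-lattice vector, then $\rho_n\to1$.
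\item[(ii)] If $\theta$ does not depend on $n$ and its coordinates generate the group $h\Z$, then $\rho_n(0)=\varrho(t_n)+o(1)$, where $t_n\in[0,h)$ is the residue of $r(0)$ modulo $h$ and
\[
\varrho(t)=\frac h{\Gamma(k/2)}\sum_{j\ge0}(t+jh)^{k/2-1}e^{-t-jh}.
\]
\item[(iii)] $c\le\sigma^d\M_n\le Cn^{d/2}$. For the cellwise mechanism, $\sigma^d\M_n\asymp\prod_{i\le d}\omega(|\theta_i|)$.
\end{itemize}
\end{proposition}

See Appendix \ref{A} for the proofs of these two results and of the two corollaries below.

\subsection{The cost of privacy, and a phase transition}

We first identify a range in which the loss is the term $\log\M_L(z)$ found in \cite{DF}.

\begin{corollary}\label{old}
Let $\ep$ be fixed. If $m=o(\sqrt n)$, or if $\ep>\|z\|_*$ and $m$ is arbitrary, then \eqref{exp} holds with $R_n\to0$ after replacing $\cE$ by $D(p_0\|p_1)$, $\M_n$ by $\M_L(z)$, and $\theta$ by $z$ in $V$, $c_0$ and $\rho_n$.
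\end{corollary}

\begin{remark}
Take $\lambda=\lambda_\alpha$, as in the proof of \eqref{DF} in \cite{DF}. If $z$ is non-lattice, Corollary \ref{old} gives \eqref{DF} with explicit $c_1$ and $c_2$. If $z$ is lattice, the term $-\log\rho_n$ cannot be absorbed in a constant. Indeed, $\varrho$ has Fourier coefficients $(1+2\pi ij/h)^{-k/2}$, so it is not constant. When $p_0$ is uniform and $n$ runs through the multiples of $k$, $t_n$ equals $\sqrt{n\lambda V}$ minus a constant, modulo $h$, and is therefore dense in $[0,h)$. Thus \eqref{DF} fails at order one in this case, which includes all four numerical examples of \cite{DF}. The loss term $\log\M_L(z)$ is not affected.
\end{remark}

The next result gives the scaling at which the loss becomes of first order.

\begin{corollary}\label{phase}
\begin{itemize}
\item[(i)] If $\ep\to\ep_\infty$ and $m/n\to\mu\in[0,\infty]$, then $-n^{-1}\log(1-\beta_n)$ converges to the value of \eqref{rate} at $(\ep_\infty,\mu)$. This value is less than $D(p_0\|p_1)$ if and only if $\mu>0$ and $\ep_\infty<\|z\|_*$.
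\item[(ii)] For the cellwise mechanism with fixed $\ep$ and $m=\infty$, let $k_\ep=\#\{i\le d:|\theta_i|=\ep\}$. Then
\[
-\log(1-\beta_n)=n\cE-\sqrt{n\lambda V}+\frac{k-2k_\ep}4\log n+O(1).
\]
\end{itemize}
\end{corollary}

Under pure DP with fixed $\ep<\|z\|_*$, recovering the non-private type II error therefore requires multiplying the sample size by $D(p_0\|p_1)/\cE>1$, asymptotically.

\section{A private Bahadur bound, and the efficiency of the LR test}\label{s4}

A test is described by its probability $\phi(a)$ of accepting $H_0$ at the table $a$. It is $(\ep,\delta)$-DP if its binary decision is, and this covers every test applied to the output of any $(\ep,\delta)$-DP mechanism. For fixed $\alpha\in(0,1)$, let $\beta_n^*$ be the largest power at $p_1$ among $(\ep,\delta)$-DP tests of level $\alpha$. These tests may depend on $p_1$.

In this section $\delta=\delta_n\in[0,1]$, and $\cE,\theta,V,s,\sigma,\omega$ are computed with
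\begin{equation}\label{radius}
\|\cdot\|_\circ=\|\cdot\|,\qquad m=\ep^{-1}\log(1+\ep/\delta).
\end{equation}
Then $\sigma\asymp1/(\ep+\delta)$, so \eqref{sigma} says that $(\ep+\delta)\sqrt n\to\infty$. Let $\Phi$ be the standard Normal distribution function.

\begin{theorem}\label{opt}
Under (N1) or (N2), if $(\ep+\delta)\sqrt n\to\infty$, then
\[
-\log(1-\beta_n^*)=n\cE-\sqrt{nV}\,\Phi^{-1}(1-\alpha)+\log\frac{\sqrt n}{\omega(s)}+O(s\sigma).
\]
The remainder is always $o(\sqrt{nV})$. It is $O(1)$ if $\ep$ is fixed and $\delta_n$ is arbitrary, and also if $\delta=0$.
\end{theorem}

For $\delta=1$ this is Strassen's expansion, whose third term is $\frac12\log n$. For $\delta=0$ and fixed $\ep$, that term persists when $\ep>\|z\|_*$ and disappears when $\ep\le\|z\|_*$. We now compare the LR test with this bound.

\begin{theorem}\label{eff}
Assume (N1) or (N2). Let $\ep$ be fixed, $\delta_n\in[0,1]$ arbitrary, and $\lambda\to\lambda_\alpha$. For a constant $C_1$ depending only on $k$ and $\ep$, the ball mechanism with radius $\tilde m=m+C_1\log(2+m)$ is $(\ep,\delta)$-DP, and the following hold.
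\begin{itemize}
\item[(i)] At every interior $p_1\ne p_0$, the LR test based on this mechanism satisfies
\[
-\log(1-\beta_n)=n\cE-\sqrt{n\lambda V}+O(\log n).
\]
In particular, $\log(1-\beta_n)/\log(1-\beta_n^*)\to1$.
\item[(ii)] Let $\phi_n$ be $(\ep,\delta_n)$-DP tests with $\liminf\E_{p_0}\phi_n\ge1-\alpha$, and put
\[
\gamma_n(p_1)=\frac{\log\E_{p_1}\phi_n+n\cE}{\sqrt{nV}}.
\]
If $\limsup\gamma_n(p_1)\le\sqrt{\lambda_\alpha}$ for every interior $p_1\ne p_0$, then $\gamma_n(p_1)\to\sqrt{\lambda_\alpha}$ for every such $p_1$.
\end{itemize}
\end{theorem}

See Appendix \ref{B} for the proofs of Theorems \ref{opt} and \ref{eff}.

\begin{remark}
Consider (N1), a fixed $\ep$, and the cellwise mechanism with level $m$. For its value of $\delta$, the radius in \eqref{radius} is $m+O(1)$. If $m/n\to\mu$, its LR test thus attains the optimal exponent exactly when the minimizer over the cube of radius $\mu$ lies in the $\ell_1$-ball of radius $\mu$. This always holds for $k=2$ and for $\mu\in\{0,\infty\}$.

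It can fail for $k\ge3$. Let $0<\mu<\min\{p_{0,1},p_{0,2}\}$, and take $q=p_0-\mu(e_1+e_2)$, $\theta=\ep(e_1+e_2)$ and $p_{1,j}\propto q_je^{-\theta_j}$. Then $q$ satisfies the optimality condition of Lemma \ref{var}(a) for the cube, but $\|p_0-q\|=2\mu$.

The two mechanisms also differ when $\delta$ is a negative power of $n$, so that $m\asymp\log n$. Corollary \ref{old} then applies to both. Keeping the largest term in $\M_L(z)$ shows that, up to $O(\log m)$, the loss is
\[
m\sum_i(|z_i|-\ep)^+\quad\text{(cellwise)},\qquad m\max_i(|z_i|-\ep)^+\quad\text{(ball)}.
\]
As soon as two of the $|z_i|$ exceed $\ep$, cellwise truncation inflates the type II error by a power of $n$.
\end{remark}

\section{Discussion}\label{s5}

For fixed $\ep$ and every sequence $\delta_n$, the type II error of the LR test is now known up to a factor $1+o(1)$, that of the best private test up to a constant factor, and the LR test with ball truncation is efficient. Several questions remain. We have not identified the constant factor in Theorem \ref{opt}. When $\ep\to0$ with $m<\infty$, the remainders in Theorems \ref{main} and \ref{opt} may be unbounded, and Theorem \ref{eff} is proved only for fixed $\ep$. We do not treat growing $k$, or noise of order $\sqrt n$ and larger, which is no longer negligible under $H_0$. Finally, the ball mechanism uses dependent noise. It shows that the cellwise Laplace mechanism is not optimal among all mechanisms, but we do not address the narrower question of the best independent noise.

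\appendix

\section{Proofs for Section \ref{s3}}\label{A}

\subsection{Preparatory steps}

We use three elementary facts. First, $f_p(a)=f_{a/n}(a)e^{-nD(a/n\|p)}$ for $a\in\cP_n$. By Stirling's formula, $f_{a/n}(a)\ge cn^{-d/2}$, and $f_{a/n}(a)\le Cn^{-d/2}$ when $a/n$ stays in a compact subset of the interior of $\Delta$. Hence, uniformly for $p$ in such a subset and $a\in\cP_n$,
\begin{equation}\label{gauss}
cn^{-d/2}e^{-C|a-np|^2/n}\le f_p(a)\le Cn^{-d/2}e^{-c|a-np|^2/n}.
\end{equation}
Moreover, $f_p(a)\sim n^{-d/2}\varphi_p((a-np)/\sqrt n)$ for $|a-np|=O(\sqrt n)$.

Second, \eqref{noise} gives $Z\asymp\sigma^d$ and $w(l)\le C\sigma^{-d}e^{-c|l|/\sigma}$. Thus $\E|L|^2\le C\sigma^2$ and $\Pr[|L|>t]\le Ce^{-ct/\sigma}$.

Third, every $x\in\R^d$ has a rounding $[x]\in\Z^d$ with $\|[x]\|_\circ\le\|x\|_\circ$ and $|[x]-x|\le C$. To obtain it, move $x$ towards $0$ by the covering radius of $\Z^d$ in the norm $\|\cdot\|_\circ$, stopping at $0$, and take a nearest lattice point.

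\begin{lemma}\label{var}
\begin{itemize}
\item[(a)] The point $q$ stays in a compact subset of the interior of $\Delta$. It is characterized by the condition that $l^*$ maximizes $\theta\cdot l-\ep\|l\|$ over $\{l\in\R^d:\|l\|_\circ\le m\}$.
\item[(b)] Either $s\ge c$, or both $m\ge cn$ and $s\ge\ep$. Hence $s\sigma\ge c$ and $N:=\sqrt{nV}\to\infty$.
\item[(c)] Replacing $m$ by $m'$ changes $\cE$ by at most $C|m-m'|/n$, and $q$ by at most $C\sqrt{|m-m'|/n}$.
\item[(d)] $f_{p_1}(a)=f_q(a)\exp\{-n\cE-\theta\cdot(a-np_0)-\theta\cdot l^*+\ep\|l^*\|\}$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) At the boundary of $\Delta$, the derivative of $D(\cdot\|p_1)$ towards $p_0$ is $-\infty$, so $q$ is interior. As $\theta=\nabla_qD(q\|p_1)$, the stated condition is the first-order condition of the convex problem. Comparing with $l=0$ gives $\theta\cdot l^*\ge\ep\|l^*\|$. Therefore
\[
0\le\theta\cdot(p_0-q)=D(p_0\|p_1)-D(p_0\|q)-D(q\|p_1).
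\]
So $D(p_0\|q)\le D(p_0\|p_1)$, which bounds all the $q_j$ from below.

(b) Since $|\theta-z|\le C|q-p_0|$, we have $s\ge c$ if $l^*=0$ or $m\le cn$. If $l^*\ne0$, then $\theta\cdot l^*\ge\ep\|l^*\|$ gives $s\ge\ep$. If $m\ge cn$, then $\sigma=1+1/\ep$ by \eqref{sigma}. Finally, $V\asymp s^2$.

(c) Let $m<m'<\infty$, with primes marking the quantities for $m'$. The point $p_0-(m/m')(p_0-q')$ is feasible for $m$. By convexity,
\[
0\le\cE-\cE'\le(1-m/m')\{D(p_0\|p_1)-\cE'\}\le(1-m/m')\,z\cdot(p_0-q')\le C(m'-m)/n.
\]
The objective is strongly convex and $q$ is feasible for $m'$, so $|q-q'|^2\le C(\cE-\cE')$.

(d) Use $\log\{f_q(a)/f_{p_1}(a)\}=nD(q\|p_1)+\theta\cdot(a-nq)$.
\end{proof}

\begin{lemma}\label{LR}
For each $R$, $\Lambda(b)=2nD(b/n\|p_0)+O(\sigma^2/n)$ uniformly on $|x_b|\le R$. For each $\bar\lambda$ there is $R$ such that, for large $n$, $\Lambda(b)\le\bar\lambda$ implies $|x_b|\le R$.
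\end{lemma}

\begin{proof}
Choose $\eta_0>0$ so that the closed ball of radius $2\eta_0$ around $p_0$ is interior to $\Delta$. Suppose first that $\hat p=b/n$ satisfies $|\hat p-p_0|\le\eta_0$. By Pinsker's inequality, for every $p\in\Delta$,
\[
g_p(b)\le Cn^{-d/2}\,\E e^{-cn|\hat p-p-L/n|^2}+\Pr[|L|>\eta_0n].
\]
The last term is $o(n^{-d/2})$, and $L/\sqrt n\to0$ in probability. Also $g_{\hat p}(b)\ge cn^{-d/2}$ by \eqref{gauss}. So for each $\gamma>0$ there is $R'$ such that, for large $n$,
\begin{equation}\label{loc}
g_p(b)\le\gamma\,g_{\hat p}(b)\qquad\text{whenever }|p-\hat p|>R'/\sqrt n.
\end{equation}
Taking $p=p_0$ proves the second claim for these $b$.

Now let $|p-\hat p|\le R'/\sqrt n$ and $|l|\le\sqrt n$, and put $l_k=-\sum_{i\le d}l_i$. Then
\[
\frac{f_p(b-l)}{f_p(b)}=\prod_{j\le k}\frac{b_j!\,p_j^{-l_j}}{(b_j-l_j)!}=\exp\Bigl\{\sum_{j\le k}l_j\log\frac{\hat p_j}{p_j}+O(|l|^2/n)\Bigr\},
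\]
and the linear term is $O(|l|/\sqrt n)$. Hence $f_p(b-l)+f_p(b+l)=2f_p(b)\{1+O(|l|^2/n)\}$. This also holds for $|l|>\sqrt n$, because $\max f_p\le Cf_p(b)$. Since $L$ is symmetric, $g_p(b)=f_p(b)\{1+O(\sigma^2/n)\}$. Together with \eqref{loc}, this proves the first claim.

It remains to exclude that $|\hat p-p_0|>\eta_0$ and $\Lambda(b)\le\bar\lambda$. Let $a^*$ maximize $w(b-a)f_{p_0}(a)$. For every $a\in\cP_n$,
\[
cn^{-d/2}w(b-a)\le g_{a/n}(b)\le e^{\bar\lambda/2}(n+1)^dw(b-a^*)f_{p_0}(a^*).
\]
Taking $a=a^*$ gives $|a^*-np_0|\le C\sqrt{n\log n}$. For general $a$ we get $w(b-a)\le n^Cw(b-a^*)$. Since $|b-a^*|\ge\eta_0n/2$ and $w(b-a^*)>0$, we have $m\ge cn$, and so $\ep\ge1/\sigma$. Move $a^*$ a distance $\eta_0n/4$ towards $b$ and round. The result is a table $a$ for which both norms of $b-a$ are smaller than those of $b-a^*$ by at least $cn$. Thus $w(b-a)\ge e^{cn/\sigma}w(b-a^*)$, which is a contradiction.
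\end{proof}

For real $l$, define
\[
u(l)=\exp\{\theta\cdot(l-l^*)-\ep(\|l\|-\|l^*\|)\}\mathbf 1\{\|l\|_\circ\le m\},\qquad U=\sum_{l\in\Z^d:\,|l-l^*|\le\sqrt n}u(l).
\]

\begin{lemma}\label{local}
We have $c\le U\le Cn^{d/2}$. Uniformly for bounded $x$ and $x_b$, we have $G(x)\asymp U/Z$, $|\nabla G(x)|\le CU/Z$, and
\[
g_{p_1}(b)\sim n^{-d/2}e^{-n\cE-\theta\cdot(b-np_0)}G(x_b).
\]
\end{lemma}

\begin{proof}
By Lemma \ref{var}(a), $u\le1=u(l^*)$. On its support, $\log u$ is concave and $C$-Lipschitz. Hence $u([l^*])\ge c$, which gives the bounds on $U$. For $R\ge1$, map each lattice point $l$ of the support with $|l-l^*|\le R\sqrt n$ to $l'=[l^*+(l-l^*)/(2R)]$. Then $|l'-l^*|\le\sqrt n$ and $u(l')\ge c\,u(l)$, and each $l'$ has at most $CR^d$ preimages. Therefore
\begin{equation}\label{doubling}
\sum_{|l-l^*|\le R\sqrt n}u(l)\le CR^dU .
\end{equation}
Put $\zeta_l=(l-l^*)/\sqrt n$. Then $G(x)=Z^{-1}\sum_lu(l)\varphi_q(x-\zeta_l)$, and \eqref{doubling} yields the bounds on $G$ and $\nabla G$. By Lemma \ref{var}(d),
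\[
g_{p_1}(b)=Z^{-1}e^{-n\cE-\theta\cdot(b-np_0)}\sum_lu(l)f_q(b-l),\qquad\frac{b-l-nq}{\sqrt n}=x_b-\zeta_l.
\]
For $|\zeta_l|\le R$ we have $n^{d/2}f_q(b-l)\sim\varphi_q(x_b-\zeta_l)$. For $|\zeta_l|>R$ both quantities are at most $Ce^{-c|\zeta_l|^2}$. By \eqref{doubling}, the latter terms contribute at most $CUe^{-cR^2}$ to either sum. Let $n\to\infty$ and then $R\to\infty$.
\end{proof}

In the next two lemmas, $\theta$ is any bounded sequence with $N=\sqrt{nV}\to\infty$. We need one counting bound. Across a unit cube, $r$ varies by $O(1)$ and $\sqrt Q$ by $o(1)$. Comparing with volumes, the number of lattice points with $Q\le r+C$ and $j<r\le j+1$ is at most $C'(1+|j|)^dI_n$. Consequently
\begin{equation}\label{tail}
\lim_{R\to\infty}\limsup_n\frac1{I_n}\sum_{b:\,Q\le r+C,\ r>R}e^{-r(b)}=0 .
\end{equation}

\begin{lemma}\label{lattice}
Let $\eta_n\to0$. Then $\rho_n(\eta_n)\asymp1$, and $\rho_n(\eta_n)-\rho_n(0)\to0$ if $d\ge2$. If $\theta$ converges to $0$ or to a non-lattice vector, then $\rho_n(\eta_n)\to1$.
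\end{lemma}

\begin{proof}
Order the coordinates so that $h=|\theta_d|=\max_i|\theta_i|$, and write $y=(y',y_d)$ and $\theta=(\theta',\theta_d)$. Let $\bar Q(y')$ be the value of $Q$ at the point of the hyperplane $\{r=0\}$ whose first coordinates are $y'$. Then $\bar Q(y')=(N/n)(y'-y_0')^\top K(y'-y_0')$ for some $y_0'$ and a matrix $K$ with eigenvalues in $[c,C]$. Also
\[
|Q^{1/2}-\bar Q^{1/2}|\le C\sqrt{N/n}\,|r|/h\le C|r|N^{-1/2}.
\]
The bound \eqref{tail} holds for $\bar Q$ as well. So $\rho_n(\eta_n)$ lies, up to $o(1)$, between two sums of the same kind with $\bar Q$ in place of $Q$ and with other sequences $\eta_n\to0$. It is enough to study those sums.

The sections of $\{Q\le r\}$ and $\{\bar Q\le r\}$ by a level set of $r$ are translates of each other. Hence $\sum_{b'}e^{-\bar Q(b')}\sim\int e^{-\bar Q}=hI_n$. Summing the geometric series in $b_d$ gives
\[
\frac1{I_n}\sum_{b:\,\bar Q\le r+\eta}e^{-r(b)}=(1+o(1))\,e^{\eta}\,\E\psi_h(W+\eta),\qquad\psi_h(t)=\frac{h\,e^{-(t\bmod h)}}{1-e^{-h}}.
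\]
Here $W=r(Y,0)-\bar Q(Y)$, and $Y\in\Z^{d-1}$ has mass function proportional to $e^{-\bar Q}$. The function $\psi_h$ is bounded above and below, has mean one over a period, and tends to $1$ uniformly as $h\to0$. This proves $\rho_n(\eta_n)\asymp1$ and settles the case $h\to0$.

Passing to subsequences, we may now assume that $d\ge2$, that $\theta$ has a nonzero limit, and that $W/h$ converges in law modulo $1$. For a fixed integer $j\ne0$, Poisson summation gives
\[
|\E e^{2\pi ijW/h}|\le(1+o(1))\Bigl|1+\frac{2\pi ij}h\Bigr|^{-(d-1)/2}\sum_{\nu\in\Z^{d-1}}\exp\Bigl\{-c_j\frac nN\Bigl|\nu-\frac{j\theta'}h\Bigr|^2\Bigr\},
\]
with $c_j>0$. As $n/N\to\infty$, the last sum is at most $1+o(1)$. The Fourier coefficients of the limit law therefore tend to $0$, and by Wiener's lemma this law has no atoms. Since $\psi_h$ has only one jump per period, the limit of $\E\psi_h(W+\eta_n)$ does not depend on the sequence $\eta_n\to0$. If the limit of $\theta$ is non-lattice, then $j\theta'/h$ stays away from $\Z^{d-1}$ for each $j\neq0$, and the last sum tends to $0$. The limit law is then uniform, so $\E\psi_h(W+\eta_n)\to1$.
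\end{proof}

\begin{lemma}\label{cap}
Let $G=G_n$ be positive functions with $\log G$ uniformly Lipschitz on bounded sets. Suppose that $\mathcal A\subset\cP_n$ lies between the two sets $\{b:2nD(b/n\|p_0)\le\lambda\pm\xi_n/N\}$, for some $\xi_n\to0$. Then
\[
n^{-d/2}\sum_{b\in\mathcal A}e^{-\theta\cdot(b-np_0)}G(x_b)\sim\frac{G(x^*)}{\varphi_{p_0}(x^*)}\,\rho_n\,N^{-k/2}e^{\sqrt\lambda N-c_0}.
\]
\end{lemma}

\begin{proof}
By Pinsker's inequality, $x=x_b$ is bounded on $\mathcal A$. For bounded $x$, with $x_k=-\sum_{i\le d}x_i$, Taylor's formula gives
\[
2nD(b/n\|p_0)=x^\top\Sigma^{-1}x-\frac1{3\sqrt n}\sum_{j\le k}\frac{x_j^3}{p_{0,j}^2}+O(1/n).
\]
At $x=x^*$ the cubic sum equals $-(\lambda/V)^{3/2}\kappa$. By the definitions of $r$ and $Q$,
\[
x^\top\Sigma^{-1}x=N^{-2}\Bigl(r-\sqrt\lambda N+\frac{\lambda\kappa}{6V}\Bigr)^2+\frac{2\sqrt\lambda}NQ .
\]
The terms in $\kappa$ cancel to leading order, and we obtain
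\begin{equation}\label{shape}
\frac N{2\sqrt\lambda}\{2nD(b/n\|p_0)-\lambda\}=Q-r+\frac{(r+O(1))^2}{2\sqrt\lambda N}+O(|x-x^*|+n^{-1/2}).
\end{equation}
Thus $\mathcal A\subset\{Q\le r+C\}$. On $\{Q\le r+C,\ r\le R\}$ we have $|x-x^*|=O(N^{-1/2})$. There, $G(x)\sim G(x^*)$ and the right side of \eqref{shape} is $Q-r+o(1)$. Use \eqref{tail} and let $R\to\infty$ slowly. For some $\eta_n\downarrow0$ this gives
\[
\rho_n(-\eta_n)-o(1)\le\frac1{I_nG(x^*)}\sum_{b\in\mathcal A}e^{-r(b)}G(x_b)\le\rho_n(\eta_n)+o(1).
\]
For $d\ge2$, Lemma \ref{lattice} shows that the middle term is $\rho_n+o(1)$. For $d=1$ there are two cases. If $\{|r|\le\eta_n\}$ contains at most one integer, the middle term equals one of the two bounds up to $o(1)$. Otherwise $|\theta|\le2\eta_n$, and both bounds are $1+o(1)$. To conclude, insert the value of $I_n$ and $\varphi_{p_0}(x^*)=(2\pi)^{-d/2}(\det\Sigma)^{-1/2}e^{-\lambda/2}$.
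\end{proof}

\subsection{Proof of Theorem \ref{main}}

Let $\mathcal A=\{\Lambda\le\lambda\}$. By Lemma \ref{LR}, $\mathcal A$ lies between the sets $\{2nD(b/n\|p_0)\le\lambda_\pm\}$, where $\lambda_\pm=\lambda\pm C\sigma^2/n$. By Lemma \ref{local},
\[
1-\beta_n\sim e^{-n\cE}n^{-d/2}\sum_{b\in\mathcal A}e^{-\theta\cdot(b-np_0)}G(x_b),
\]
and $G$ satisfies the hypothesis of Lemma \ref{cap}. If $N\sigma^2/n=\sigma^2\sqrt{V/n}\to0$, that lemma gives \eqref{exp} with $R_n\to0$. In general, apply it to the two enclosing sets. Replacing $\lambda$ by $\lambda_\pm$ changes $\sqrt\lambda N$ by $O(N\sigma^2/n)$ and the other terms by $O(1)$, which bounds $R_n$.

Case (i) follows because $V$ is bounded. In case (ii), Lemma \ref{var}(a) forces $s\le\ep$, so $\sigma^2\sqrt{V/n}\le C/(\ep\sqrt n)$. \qed

\subsection{Proofs of Proposition \ref{terms} and Corollaries \ref{old} and \ref{phase}}

Part (i) of the proposition is contained in Lemma \ref{lattice}. For (ii), $r$ takes the values $t_n+jh$ on $\Z^d$. The lattice points on each such level set form a translate of a fixed lattice of covolume $|\theta|/h$. The section of $\{Q\le r\}$ at height $r$ is an ellipsoid of volume $|\theta|I_nr^{k/2-1}/\Gamma(k/2)$. For bounded $r\ge0$ it therefore contains $hI_n\{r^{k/2-1}/\Gamma(k/2)+o(1)\}$ lattice points. Sum over $j$ and use \eqref{tail}.

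For (iii), Lemma \ref{local} gives $\sigma^d\M_n\asymp U$. For the cellwise mechanism $u=\prod_iu_i(l_i)$, and by \eqref{doubling} the ball in the definition of $U$ may be replaced by a cube. By symmetry let $\theta_i\ge0$. Then $l_i^*\in[0,m]$ and
\[
u_i(t)=e^{-|\theta_i-\ep|\,|t-l_i^*|}\quad(0\le t\le m),\qquad u_i(t)=u_i(0)e^{-(\theta_i+\ep)|t|}\quad(-m\le t<0).
\]
Over the integers with $|t-l_i^*|\le\sqrt n$, the first range sums to a quantity of order $\omega(\theta_i)$, and the second to at most $C\omega(\theta_i)$.

For Corollary \ref{old}, let $\tilde L$ have mass function $w(l)e^{z\cdot l}/\M_L(z)$. Then
\[
g_{p_1}(b)=e^{-nD(p_0\|p_1)-z\cdot(b-np_0)}\,\M_L(z)\,\E f_{p_0}(b-\tilde L).
\]
Under either hypothesis $\tilde L/\sqrt n\to0$ in probability, so $\E f_{p_0}(b-\tilde L)\sim n^{-d/2}\varphi_{p_0}(x_b)$ for bounded $x_b$. Apply Lemmas \ref{LR} and \ref{cap} with $\theta=z$ and $G=\varphi_{p_0}$.

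For Corollary \ref{phase}(i), every term of \eqref{exp} after the first is $o(n)$. The minimum \eqref{rate} is continuous in $(\ep,m/n)$ by Lemma \ref{var}(c). It equals $D(p_0\|p_1)$ exactly when $q=p_0$, that is, when $0$ maximizes $z\cdot l-\ep\|l\|$ on the constraint set. Part (ii) follows from Proposition \ref{terms}(iii), since $\theta$ does not depend on $n$. \qed

\section{Proofs for Section \ref{s4}}\label{B}

\subsection{Preparatory steps}

Write $\omega=\omega(s)$, $S(a)=\theta\cdot(a-np_0)$ and $t=\sqrt{nV}\,\Phi^{-1}(\alpha)$. Let $v$ be a difference of neighbouring tables with $\theta\cdot v=s$. By Lemma \ref{var}(a), $\theta\cdot l^*=s\|l^*\|$. Moreover, $l^*=0$ if $s<\ep$, and $\|l^*\|=m<\infty$ if $s>\ep$. With $H=(s-\ep)\|l^*\|\ge0$, Lemma \ref{var}(d) reads
\begin{equation}\label{tilt}
f_{p_1}(a)=f_q(a)\,e^{-n\cE-H-S(a)}.
\end{equation}
Under $p_0$ and under $q$, the variable $S(A)/s$ is, up to a shift, a sum of $n$ i.i.d.\ bounded variables with variance of order one. The Berry--Esseen theorem thus applies to it with error $C/\sqrt n$.

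Theorem \ref{opt} states that $1-\beta_n^*=\tau e^{O(s\sigma)}$, where
\[
\tau=\frac\omega{\sqrt n}\,e^{-n\cE-t}.
\]
Its claims on the remainder follow from $V\asymp s^2$ and from $s\le\ep$ when $\delta=0$. We use $s\sigma\ge c$ to absorb constants.

\subsection{Proof of Theorem \ref{opt}: construction of a test}

Let $\xi$ have density proportional to $e^{-\ep|x|}$ on $[-m-1,m+1]$. Accept $H_0$ when $S(A)+s\xi\ge t-M$, where $M=C_2s\sigma$. The statistic $S/s$ changes by at most one between neighbours, and
\[
\Pr[m\le\xi\le m+1]\le\frac\ep{2(e^{\ep m}-1)}=\frac\delta2 .
\]
So the test is $(\ep,\delta)$-DP. Since $\E|\xi|\le\sigma$, its acceptance probability under $p_0$ is at least
\[
1-\Phi\bigl((t-M)/\sqrt{nV}\bigr)-C\sigma/\sqrt n,
\]
which exceeds $1-\alpha$ if $C_2$ is large.

Put $X=(t-M-S(A))/s$ and $F(x)=e^{sx-H}\Pr[\xi\ge x]$. By \eqref{tilt}, the type II error is $e^{-n\cE-t+M}\E_qF(X)$. We have $F(x)\le e^{sx}$ for $x\le0$ and $F(x)=0$ for $x>m+1$. In between, $\Pr[\xi\ge x]\le e^{-\ep x}$, so
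\[
F(x)\le C\exp\bigl\{-|s-\ep|\cdot\bigl|x-\|l^*\|\bigr|\bigr\}.
\]
Under $q$, each unit interval has probability at most $C/\sqrt n$ for $X$. Hence
\[
\E_qF(X)\le C\min\Bigl\{1,\ \frac{s^{-1}+\min\{1+m,\,1+|s-\ep|^{-1}\}}{\sqrt n}\Bigr\}.
\]
By Lemma \ref{var}(b), either $1/s\le C$, or both $1/s\le1/\ep\le m$ and $1/s\le|s-\ep|^{-1}$. Thus $\E_qF(X)\le C\omega/\sqrt n$, and $1-\beta_n^*\le\tau e^{Cs\sigma}$.

\subsection{Proof of Theorem \ref{opt}: the bound for all tests}

Let $\phi$ be an $(\ep,\delta)$-DP test of level $\alpha$, and write $\E_{p_1}\phi=\gamma\tau$. We must show that $\log\gamma\ge-Cs\sigma$.

\emph{Step 1: the test accepts some tables with small $S$.} Let $M=C_3s\sigma$. For $C_3$ large, $\Pr_{p_0}[S>t+M]\le1-\alpha-3\sigma/\sqrt n$. Hence $\E_{p_0}[\phi\,\mathbf 1\{S\le t+M\}]\ge3\sigma/\sqrt n$. Fix a small $\eta_0>0$. For integers $i\ge0$ and $0\le\nu\le\log(\sqrt n/\sigma)$, let $T_{i,\nu}$ be the set of tables $a$ with
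\[
|a-np_0|\le\eta_0n,\qquad is\le t+M-S(a)<(i+1)s,\qquad e^{-\nu-1}<\phi(a)\le e^{-\nu}.
\]
The tables with $\phi\le\sigma/\sqrt n$ or $|a-np_0|>\eta_0n$ contribute at most $2\sigma/\sqrt n$ to the expectation above. Therefore
\begin{equation}\label{mass}
\sum_{i,\nu}e^{-\nu}\Pr\nolimits_{p_0}[A\in T_{i,\nu}]\ge\sigma/\sqrt n .
\end{equation}

\emph{Step 2: group privacy.} Since $1+\ep\le e^\ep$, the function $\phi+\delta/\ep$ changes by a factor at most $e^\ep$ between neighbours. Also $\delta/\ep=(e^{\ep m}-1)^{-1}$. So for tables $a$ and $a-l$ with $\|l\|\le m$,
\[
\phi(a-l)\ge e^{-\ep\|l\|}\bigl\{\phi(a)-e^{-\ep(m-\|l\|)}\bigr\}.
\]
Put $m'=(m-(\nu+2)/\ep)^+$. It follows that
\begin{equation}\label{group}
\phi(a-l)\ge e^{-\ep\|l\|-\nu-2}\qquad\text{if }\phi(a)>e^{-\nu-1}\text{ and }\|l\|\le m',
\end{equation}
the case $l=0$ being trivial. Note that $m\le m'+(\nu+2)\sigma$ and $(\nu+2)\sigma\le3\sqrt n$.

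\emph{Step 3: transport towards $nq$.} Let $J=\lfloor\min\{\omega-1,m'\}\rfloor$ and $\ell=\min\{\|l^*\|,m'-J\}$. Let $\bar l$ be the nonnegative multiple of $l^*$ with norm $\ell$, and define the shifts $l_j=[\bar l]+jv$ for $0\le j\le J$. Then $\|l_j\|\le\ell+j\le m'$ and $0\le\|l^*\|-\ell\le(\nu+2)\sigma+J$. In particular, $|l_j-l^*|\le C\sqrt n$. Using $|s-\ep|J\le1$, and $l^*=0$ when $s<\ep$, we get
\[
\theta\cdot l_j-\ep\|l_j\|-H\ge(s-\ep)(\ell+j-\|l^*\|)-C\ge-Cs\sigma(\nu+1).
\]
For $a\in T_{i,\nu}$, the point $a-l_j=nq+(a-np_0)+(l^*-l_j)$ is a table if $\eta_0$ is small. Combining \eqref{gauss}, \eqref{tilt} and \eqref{group} gives
\begin{equation}\label{point}
f_{p_1}(a-l_j)\,\phi(a-l_j)\ge n^{-d/2}\exp\{-n\cE-S(a)-C|x_a|^2-Cs\sigma(\nu+1)\}.
\end{equation}

We also have $\omega\le(J+1)e^{Cs\sigma(\nu+1)}$. Indeed, if $m\ge4\sqrt n$, then $m'\ge\omega$ and $\omega\le J+2$. Otherwise $s\ge c$ by Lemma \ref{var}(b), and $\omega\le J+2+(\nu+2)\sigma$.

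The points $a-l_j$, for $a\in T_{i,\nu}$ and $0\le j\le J$, are distinct. This is because $\theta\cdot v=s$, while $S$ ranges over a half-open interval of length $s$ on $T_{i,\nu}$. Summing \eqref{point} over these points yields
\begin{equation}\label{slab}
n^{-(d-1)/2}\sum_{a\in T_{i,\nu}}e^{-C|x_a|^2}\le\gamma\exp\{C_4s\sigma(\nu+1)-is\}.
\end{equation}

\emph{Step 4: back to the null law.} Each line $a+\Z v$ meets $T_{i,\nu}$ at most once. So $\sum_{a\in T_{i,\nu}}e^{-c'|x_a|^2}\le Cn^{(d-1)/2}$ for any fixed $c'>0$. Let $\vartheta=c_3/(s\sigma)$, where the constant $c_3>0$ is so small that $C_4c_3\le1/2$ and $\vartheta$ is below a small fixed constant. Apply H\"older's inequality, with exponents $1/\vartheta$ and $1/(1-\vartheta)$, to the upper bound in \eqref{gauss}, and use \eqref{slab}. This gives
\[
\sqrt n\,\Pr\nolimits_{p_0}[A\in T_{i,\nu}]\le C\gamma^\vartheta\exp\{\nu/2-c_3i/\sigma\}.
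\]
Inserting this in \eqref{mass} and summing over $i$ and $\nu$, we obtain $\sigma\le C\gamma^\vartheta\sigma$. Hence $\log\gamma\ge-Cs\sigma$. \qed

\subsection{Proof of Theorem \ref{eff}}

For a difference $v$ of neighbours, $w(l)\le e^\ep w(l+v)$ unless $\|l\|>\tilde m-1$. If $\tilde m<\infty$, the probability of the exceptional set is at most $C(1+\tilde m)^de^{-\ep\tilde m}$. For $C_1$ large this is at most $\ep e^{-\ep m}\le\delta$. So the mechanism is $(\ep,\delta)$-DP.

(i) Theorem \ref{main} and Proposition \ref{terms} give the expansion with $\cE$ and $V$ computed at $\tilde m$. If $m/n$ exceeds the diameter of $\Delta$, the constraint in \eqref{rate} is void for both $m$ and $\tilde m$. Otherwise $\tilde m-m=O(\log n)$, and by Lemma \ref{var}(c) passing from $\tilde m$ to $m$ costs $O(\log n)$. The last claim follows from Theorem \ref{opt}, because $\cE\ge c$.

(ii) Let $a_n$ be tables with $x_{a_n}$ bounded and $\phi_n(a_n)\ge c$. The derivation of \eqref{point} uses only these two properties, with $\nu$ bounded. Hence, for every $p_1$,
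\begin{equation}\label{one}
\gamma_n(p_1)\ge-\theta\cdot x_{a_n}/\sqrt V-o(1).
\end{equation}
Let $\mathcal K=\{x:x^\top\Sigma^{-1}x\le\lambda_\alpha\}$, and suppose that $x_{a_n}\to x\notin\mathcal K$ along a subsequence. Take $p_{1,j}\propto p_{0,j}e^{-z_j}$, where $z$ is a negative multiple of $\Sigma^{-1}x$ with $\|z\|_*<\ep$. Then $\theta=z$, and \eqref{one} gives $\limsup\gamma_n(p_1)\ge(x^\top\Sigma^{-1}x)^{1/2}>\sqrt{\lambda_\alpha}$, contrary to the hypothesis. So $\phi_n(a)\to0$ uniformly for $x_a$ in compact subsets of the complement of $\mathcal K$.

Since $\Pr_{p_0}[x_A\in\mathcal K]\to1-\alpha$, the level condition now forces $\E_{p_0}[(1-\phi_n)\mathbf 1\{x_A\in\mathcal K\}]\to0$. Each ball inside $\mathcal K$ therefore contains, for large $n$, a point $x_a$ with $\phi_n(a)\ge1/2$. Given any $p_1$, compactness of $\mathcal K$ lets us choose such tables $a_n$ with $x_{a_n}+\sqrt{\lambda_\alpha/V}\,\Sigma\theta\to0$. Then \eqref{one} gives $\liminf\gamma_n(p_1)\ge\sqrt{\lambda_\alpha}$. \qed

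\begin{thebibliography}{99}
\bibitem{AS} J. Awan and A. Slavkovi\'c. Differentially private uniformly most powerful tests for binomial data. \emph{NeurIPS}, 2018.
\bibitem{Azi} A. Azize, Y. Wu, J. Honda, F. Orabona, S. Ito and D. Basu. Optimal regret of Bernoulli bandits under global differential privacy. arXiv:2505.05613, 2025.
\bibitem{BR} R. R. Bahadur and R. Ranga Rao. On deviations of the sample mean. \emph{Ann. Math. Statist.} 31, 1960.
\bibitem{CKMSU} C. L. Canonne, G. Kamath, A. McMillan, A. Smith and J. Ullman. The structure of optimal private tests for simple hypotheses. \emph{STOC}, 2019. arXiv:1811.11148.
\bibitem{DF} E. Dolera and S. Favaro. The power of private likelihood-ratio tests for goodness-of-fit in frequency tables. arXiv:2109.09630, 2021.
\bibitem{DMNS} C. Dwork, F. McSherry, K. Nissim and A. Smith. Calibrating noise to sensitivity in private data analysis. \emph{TCC}, 2006.
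\bibitem{DR} C. Dwork and A. Roth. The algorithmic foundations of differential privacy. \emph{Found. Trends Theor. Comput. Sci.} 9, 2014.
\bibitem{Geng} Q. Geng, W. Ding, R. Guo and S. Kumar. Tight analysis of privacy and utility tradeoff in approximate differential privacy. \emph{AISTATS}, 2020.
\bibitem{HT} M. Hardt and K. Talwar. On the geometry of differential privacy. \emph{STOC}, 2010.
\bibitem{HRK} K. V. Harsha, J. Ravi and T. Koch. On the second-order asymptotics of the Hoeffding test and other divergence tests. arXiv:2403.03537, 2024.
\bibitem{Hoe} W. Hoeffding. Asymptotically optimal tests for multinomial distributions. \emph{Ann. Math. Statist.} 36, 1965.
\bibitem{Hub} P. J. Huber. A robust version of the probability ratio test. \emph{Ann. Math. Statist.} 36, 1965.
\bibitem{Ilt} M. Iltis. Sharp asymptotics of large deviations in $\R^d$. \emph{J. Theoret. Probab.} 8, 1995.
\bibitem{Jac} B. Jacobsen, T. Gonzalez, G. Brown, K. Fawaz and A. Ramdas. Optimal rates for differentially private hypothesis testing with e-values. arXiv:2605.28952, 2026.
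\bibitem{ROSS} Y. Rinott, C. M. O'Keefe, N. Shlomo and C. Skinner. Confidentiality and differential privacy in the dissemination of frequency tables. \emph{Statist. Sci.} 33, 2018.
\bibitem{Str} V. Strassen. Asymptotische Absch\"atzungen in Shannons Informationstheorie. \emph{Trans. Third Prague Conf. Information Theory}, 1962.
\bibitem{Wat} S. Watanabe. Second-order optimal test in composite hypothesis testing. \emph{ISITA}, 2018.
\end{thebibliography}

\end{document}
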